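\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{{\mathbb{R}}}
\def\CC{{\mathbb{C}}}
\def\KK{{\mathbb{K}}}
\def\one{{\mathbf{1}}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Dense range homomorphisms]{Dense range homomorphisms between non-associative Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Rickart asserts that a homomorphism with dense range from an associative Banach algebra into a strongly semisimple one is continuous. We solve the problem of whether associativity can be dropped. We prove that every homomorphism $T$ from a complete normed algebra into a normed power-associative algebra satisfies $r(T(a))\leq\|a\|$, and we deduce that Rickart's theorem holds whenever the range algebra is power-associative. We then show that the theorem is false in general: there is a discontinuous injective homomorphism with dense range from a commutative normed algebra on separable Hilbert space into a commutative, unital, simple, complete normed algebra. Both results hold over the real and the complex field, and the construction is carried out in ZFC.
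\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe when the range of a homomorphism between associative Banach algebras forces its continuity. C.E. Rickart proved that a homomorphism with dense range into a strongly semisimple Banach algebra is continuous (cf. \cite{Rick50}, \cite{Rick60}). B.E. Johnson proved that a homomorphism onto a semisimple Banach algebra is continuous (cf. \cite{John67}). Results of this kind are also available for Jordan structures. P. Civin and B. Yood treated Jordan homomorphisms with dense range in \cite{CiYo} (see \cite{Jab} for recent work), and B. Aupetit extended Johnson's theorem to Jordan Banach algebras in \cite{Aup}. J.J. Garc\'es and A.M. Peralta showed in \cite{GaPe} that generalised triple homomorphisms between JB$^*$-triples are continuous. In each case the identities of the structure are used to control the separating space of the mapping.\smallskip

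It is natural to ask how much of this theory depends on identities at all. A. Rodr\'{\i}guez-Palacios showed in 1985 that Johnson's theorem needs none: with a suitable notion of radical, it holds for arbitrary complete normed algebras (cf. \cite{Rod85}). The same question for Rickart's theorem has remained open:
\begin{quote}
\emph{Is every homomorphism with dense range from a complete normed algebra into a strongly semisimple complete normed algebra continuous?}
\end{quote}
We refer to \cite{Vil}, \cite{CaRo} and \cite{MaVe14} for background. The problem reduces to range algebras which are simple and unital.\smallskip

Several partial answers are known. Algebraic range algebras were studied by A. Cedilnik and Rodr\'{\i}guez-Palacios in \cite{CeRo}, and the study of power-associative ones goes back to Rodr\'{\i}guez-Palacios and M.V. Velasco \cite{RoVe}. The most recent result we know on the latter case is due to J.C. Marcos and Velasco \cite{MaVe13}. For unital algebras with simple power-associative range, they obtain continuity when the homomorphism is irreducible, or when the ``spectrally rare'' elements of the range algebra are not dense. Without power-associativity, C.-H. Chu and Velasco \cite{ChuVe} showed that ``rare'' elements are the only obstruction to the continuity of a homomorphism onto a unital normed algebra with simple completion. In this paper we settle both the power-associative case and the general one.\smallskip

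In section 3 we prove that every homomorphism $T$ from a complete normed algebra into a normed power-associative algebra satisfies $r(T(a))\leq\|a\|$, where $r$ is the spectral radius (see Theorem \ref{t spectral}). No assumption of density or semisimplicity is made, and the domain need not satisfy any identity. It follows that the separating space of $T$ contains no non-zero idempotent, and that Rickart's theorem holds for all power-associative range algebras (see Theorem \ref{t positive}). The proof applies Nakayama's lemma to the linearised identity $x^2x^2=x^3x$, and it uses nothing from \cite{RoVe} or \cite{MaVe13}.\smallskip

In section 4 we prove that the answer to the general problem is negative, even for commutative algebras (see Theorem \ref{t negative}). The domain of our example is a separable Hilbert space whose product satisfies $2^{-1/2}\|x\|\|y\|\leq\|xy\|\leq\|x\|\|y\|$. We equip it with a second algebra norm, whose completion is simple and unital, in such a way that a null sequence for the first norm converges to the unit for the second. In particular, the obstruction found by Chu and Velasco does occur (see Corollary \ref{c bijective}).\smallskip

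The second norm is obtained by transfinite extension, as in G.R. Allan's embedding of the formal power series into a Banach algebra \cite{All}. We split the extension into finite steps by counting unknowns against equations, a device borrowed from E. Hrushovski's work in model theory \cite{Hru}. The analytic difficulty is to solve, at each step, a linear system which may lie on the boundary of the invertible ones. We get round it by working in normed algebras in which every finite set lies in a complete subalgebra where the product, away from the unit, has norm strictly less than one.

\section{Preliminaries}

Throughout, $\KK$ stands for $\RR$ or $\CC$. An \emph{algebra} is a vector space over $\KK$ with a bilinear product, which is not assumed to be associative. It is \emph{normed} if it carries a norm with $\|xy\|\leq\|x\|\|y\|$. We write $L_x$ for the operator $y\mapsto xy$, and $\one$ for a unit. A non-zero unital algebra is \emph{simple} if it has no ideals other than $0$ and itself. An ideal $M$ of $B$ is \emph{modular} if $B/M$ has a unit, and $B$ is \emph{strongly semisimple} if its maximal modular ideals have zero intersection.\smallskip

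Let $B$ be complete normed, let $M$ be a proper ideal, and suppose that $u+M$ is a unit of $B/M$. Then
\begin{equation}\label{eq distance}
\|u-x\|\geq 1\qquad(x\in M).
\end{equation}
Indeed, the range of $I-L_{u-x}$ lies in $M$, so this operator is not invertible. Consequently maximal modular ideals are closed.\smallskip

An algebra $B$ is \emph{power-associative} if each of its elements generates an associative subalgebra. By a theorem of A.A. Albert \cite{Alb}, this is equivalent to the identities $x^2x=xx^2$ and $x^2x^2=(x^2x)x$. Associative, alternative and Jordan algebras are power-associative. The property is preserved by adjoining a unit, by complexification, by completion, and by passing to the product $\frac12(xy+yx)$. When $B$ is normed and power-associative, the \emph{spectral radius} of $x\in B$ is $r(x)=\lim_n\|x^n\|^{1/n}$.\smallskip

The \emph{separating space} $\sigma_B(T)$ of a linear mapping $T:A\to B$ between normed spaces consists of the limits of the convergent sequences $(T(a_n))$ with $a_n\to0$. If $A$ and $B$ are complete, $T$ is continuous exactly when $\sigma_B(T)=0$. If $T$ is a homomorphism with dense range between normed algebras, $\sigma_B(T)$ is a closed ideal of $B$.

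\section{The separating space of a homomorphism into a power-associative algebra}

In the associative case the inequality $r(T(a))\leq\|a\|$ is immediate, because an invertible element is not a topological divisor of zero. In a power-associative algebra the equation $xy=\one$ gives no such information. In a complex spin factor, for instance, it can hold with $x^2=0$. We shall therefore work with the multiplication operators themselves.\smallskip

Let $\mathcal P$ be the free unital associative complex algebra on two letters $a,b$, to which we give weights $1$ and $2$. We set
$$\ell_1=a,\qquad \ell_2=b,\qquad \ell_3=4ba-ab-2a^3,\qquad \ell_4=b^2+10ba^2-6aba-4a^4.$$
For a normed space $B$ we write $\widetilde B=\ell_\infty(B)/c_0(B)$. Bounded operators on $B$ act on $\widetilde B$ coordinatewise.

\begin{lemma}\label{l identities}
Let $B$ be a unital commutative normed power-associative algebra, let $x\in B$, and write $L_i=L_{x^i}$. Then $L_i=\ell_i(L_1,L_2)$ for $1\leq i\leq4$.

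Suppose that $(z_k)$ is a bounded sequence in the closed unital subalgebra generated by $x$, with $xz_k\to0$. Let $c:B\to\widetilde B$ send $y$ to the class of $(z_ky)_k$. Then, for all $i,j\geq1$,
\begin{equation}\label{eq c}
(4L_{i+j}-L_iL_j-L_jL_i)\,c=L_i\,c\,L_j+L_j\,c\,L_i+c\,(L_{i+j}+L_iL_j+L_jL_i).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $p^2p^2=(p^2p)p$ with respect to $p$ gives Albert's identity
$$L_{p^3}=4L_{p^2}L_p-L_pL_{p^2}-2L_p^3,$$
which is the formula for $L_3$. We polarise it on the closed unital subalgebra generated by $x$, which is associative. For $p,q,s$ in this subalgebra we get
\begin{align*}
3L_{pqs}={}&4(L_{pq}L_s+L_{qs}L_p+L_{sp}L_q)-(L_sL_{pq}+L_pL_{qs}+L_qL_{sp})\\
&-(L_pL_q+L_qL_p)L_s-L_pL_sL_q-L_qL_sL_p-L_s(L_pL_q+L_qL_p).
\end{align*}
For $(p,q,s)=(x,x,x^2)$ this reads
$$3L_4=3L_2^2+8L_3L_1-2L_1L_3-2(L_1^2L_2+L_1L_2L_1+L_2L_1^2),$$
and substituting for $L_3$ gives the formula for $L_4$. For $(p,q,s)=(x^i,x^j,z_k)$ the operators $L_{pqs}$, $L_{qs}$ and $L_{sp}$ tend to zero in norm as $k\to\infty$, and we obtain \eqref{eq c}.
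\end{proof}

The next lemma says that the relations \eqref{eq c} have no non-zero solution when the operators on the right of $c$ are infinitesimally close to the identity.

\begin{lemma}\label{l Nakayama}
Let $\mathcal R$ be a unital associative complex algebra with a character $\chi$ such that every element outside $\ker\chi$ is invertible. Let $\rho_1,\ldots,\rho_4\in\mathcal R$ satisfy $\chi(\rho_i)=1$. Suppose that an element $g$ of a $(\mathcal P,\mathcal R)$-bimodule satisfies
$$(4\ell_{i+j}-\ell_i\ell_j-\ell_j\ell_i)\,g=\ell_i\,g\,\rho_j+\ell_j\,g\,\rho_i+g\,(\rho_{i+j}+\rho_i\rho_j+\rho_j\rho_i)$$
whenever $i,j\geq1$ and $i+j\leq4$. Then $g=0$.
\end{lemma}

\begin{proof}
The bimodule map $\mathcal P\otimes\mathcal R\ni p\otimes\rho\mapsto pg\rho$ annihilates the elements
$$E_{ij}=(4\ell_{i+j}-\ell_i\ell_j-\ell_j\ell_i)\otimes1-\ell_i\otimes\rho_j-\ell_j\otimes\rho_i-1\otimes(\rho_{i+j}+\rho_i\rho_j+\rho_j\rho_i).$$
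Their images $F_{ij}\in\mathcal P$ under $\mathrm{id}\otimes\chi$ are
\begin{align*}
F_{11}&=4b-2a^2-2a-3,\\
F_{12}&=15ba-5ab-8a^3-b-a-3,\\
F_{22}&=2b^2+40ba^2-24aba-16a^4-2b-3,\\
F_{13}&=4b^2+36ba^2-27aba+a^2b-12a^4-4ba+ab+2a^3-a-3.
\end{align*}
Comparing coefficients, one checks that
\begin{equation}\label{eq syzygy}
38F_{22}-41F_{13}-(13a+8)F_{12}+(22b-6a^2-3a)F_{11}=-134b+37a^2+97a+33.
\end{equation}
The left hand side is the image of
$$E=38E_{22}-41E_{13}-13aE_{12}-8E_{12}\rho_1+(22b-6a^2)E_{11}-3aE_{11}\rho_1 .$$
In $E$, the coefficient of each word of weight $4$ is a scalar, and the coefficient of each word of weight $3$ is a scalar multiple of $\rho_1$. By \eqref{eq syzygy} these coefficients lie in $\ker\chi$, so they are zero. Let $\beta$ be the coefficient of $b$ in $E$. Then $\chi(\beta)=-134$, and applying the bimodule map to $E-\frac14E_{11}\beta$ we find
\begin{equation}\label{eq quadratic}
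a^2g\gamma_2+ag\gamma_1+g\gamma_0=0,\qquad \chi(\gamma_2)=-30,\quad\chi(\gamma_1)=30,\quad\chi(\gamma_0)=-\tfrac{135}2 .
\end{equation}

Set $M=g\mathcal R+ag\mathcal R$. Since $\gamma_2$ is invertible, \eqref{eq quadratic} shows that $aM\subseteq M$. The relation $E_{11}$ now gives $bg\in M$, and then $E_{12}$ gives $bag\in M$. Thus $M$ is a sub-bimodule.\smallskip

Let $v$ be the class of $g$ in the left $\mathcal P$-module $M/(M\ker\chi)$, so that $F_{ij}v=0$. Let us write $(\lambda,\mu)$ for $\lambda\,av+\mu\,v$. From \eqref{eq quadratic},
$$a^2v=(1,-\tfrac94),\qquad a^3v=(-\tfrac54,-\tfrac94),\qquad a^4v=(-\tfrac72,\tfrac{45}{16}).$$
From $F_{11}v=F_{12}v=0$,
$$bv=(1,-\tfrac38),\qquad abv=(\tfrac58,-\tfrac94),\qquad bav=(-\tfrac{13}{40},-\tfrac{71}{40}).$$
Applying $a$ and $b$ to these expressions we get
$$b^2v=(-\tfrac7{10},-\tfrac{523}{320}),\qquad ba^2v=(-\tfrac{103}{40},-\tfrac{149}{160}),\qquad abav=(-\tfrac{21}{10},\tfrac{117}{160}).$$
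Therefore $0=F_{22}v=(0,-\frac{16851}{160})$, that is, $v=0$. Hence $M=M\ker\chi$. As $M$ is a finitely generated right module over the local ring $\mathcal R$, Nakayama's lemma gives $M=0$.
\end{proof}

\begin{theorem}\label{t spectral}
Let $T:A\to B$ be a homomorphism from a complete normed algebra into a normed power-associative algebra. Then $r(T(u))\leq\|u\|$ for every $u\in A$.
\end{theorem}

\begin{proof}
We may symmetrise both products, complexify, adjoin units and complete $B$. So we assume that $A$ and $B$ are commutative, complex, unital and complete, and that $T(\one)=\one$.\smallskip

We claim that there is a constant $K$ with $r(T(u))\leq K\|u\|$ for all $u$. Otherwise there is a null sequence $(u_n)$ with $r(T(u_n))=1$. Let $C_n$ be the closed unital subalgebra generated by $T(u_n)$, which is an associative Banach algebra. Multiplying $u_n$ by a scalar of modulus one, we may suppose that $1$ belongs to the boundary of the spectrum of $T(u_n)$ in $C_n$. Put $w_n=\one-u_n$ and $x_n=T(w_n)$. There are norm-one elements $z_{n,k}\in C_n$ with $\lim_kx_nz_{n,k}=0$. The corresponding mapping $c_n:B\to\widetilde B$ of Lemma \ref{l identities} satisfies $c_n(\one)\neq0$.\smallskip

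In what follows we identify two sequences which agree for all large $n$. Let $\mathcal R$ be the algebra of those sequences of bounded operators on $A$ which converge in norm to a scalar multiple of the identity, and let $\chi$ be this scalar. Since $A$ is complete, the elements outside $\ker\chi$ are invertible. The sequences of linear mappings from $A$ to $\widetilde B$ form a $(\mathcal P,\mathcal R)$-bimodule under composition, with $a$ and $b$ acting as $(L_{x_n})_n$ and $(L_{x_n^2})_n$.\smallskip

Take $g=(c_nT)_n$ and $\rho_i=(L_{w_n^i})_n$, where $w^{i+1}=ww^i$. Then $\chi(\rho_i)=1$ and $L_{x_n^i}T=TL_{w_n^i}$. By Lemma \ref{l identities}, the hypotheses of Lemma \ref{l Nakayama} are satisfied. Hence $c_nT=0$ for large $n$. This contradicts $c_nT(\one)\neq0$ and proves the claim.\smallskip

Applying the claim to the iterated squares of $u$ we get $r(T(u))^{2^n}\leq K\|u\|^{2^n}$ for every $n$, and the result follows.
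\end{proof}

\begin{corollary}\label{c idempotents}
Under the hypotheses of Theorem \ref{t spectral}, $\sigma_B(T)$ contains no non-zero idempotent.
\end{corollary}

\begin{proof}
We may assume that $B$ is complete and unital. Suppose that $u_n\to0$ and $x_n=T(u_n)\to e=e^2$. Then $r(x_n)\to0$ and $d_n=x_n-x_n^2\to0$. For large $n$, the binomial series defines $y_n=\frac12\big(\one-(\one-4d_n)^{1/2}\big)$ in the closed unital subalgebra generated by $x_n$. We have $y_n\to0$ and $y_n-y_n^2=d_n$, so that $(x_n-y_n)(\one-x_n-y_n)=0$. For large $n$ the second factor is invertible in this associative subalgebra, because $r(x_n+y_n)\to0$. Thus $x_n=y_n$, and $e=0$.
\end{proof}

\begin{theorem}\label{t positive}
Every homomorphism with dense range from a complete normed algebra into a strongly semisimple complete normed power-associative algebra is continuous.
\end{theorem}

\begin{proof}
Let $T:A\to B$ be such a homomorphism, $M$ a maximal modular ideal of $B$, and $\pi:B\to B/M$ the quotient map. The separating space of $\pi T$ is an ideal of the simple algebra $B/M$. By Corollary \ref{c idempotents} it does not contain the unit, so it is zero. Hence $\sigma_B(T)\subseteq M$. Since $M$ was arbitrary, $\sigma_B(T)=0$.
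\end{proof}

\section{Discontinuous homomorphisms with dense range}

All algebras in this section are commutative.

\subsection{Counting relations}

We write $S^2U$ for the algebraic symmetric square of a vector space $U$, and $u\vee v$ for symmetric tensors. Note that $S^2U\cap S^2W=S^2(U\cap W)$ for subspaces $U,W$ of a common space.\smallskip

By a \emph{space with relations} we mean a vector space $X$ with a distinguished vector $\one\neq0$ and a distinguished subspace $R(X)\subseteq S^2X$. A unital algebra $A$ will be regarded as a space with relations by letting $R(A)$ be the kernel of the product $m:S^2A\to A$. Thus the equality $uv=w$ is recorded by the relation $u\vee v-\one\vee w$. \emph{Subspaces denoted by $U$, $V$, $W$ or $C$ will always contain $\one$.} We put $R(U)=R(X)\cap S^2U$ and, in an algebra, $U^2=m(S^2U)$.\smallskip

We call $U$ a \emph{finite extension} of $V$ if $V\subseteq U$ and $\dim U/V<\infty$. In that case we set
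$$d(U/V)=\dim U/V-\dim R(U)/R(V)\in\mathbb Z\cup\{-\infty\}.$$
This quantity is additive in towers. Since $R(U)/R(U\cap W)$ embeds into $R(U+W)/R(W)$, we also have
\begin{equation}\label{eq submodular}
d\big((U+W)/W\big)\leq d\big(U/(U\cap W)\big)
\end{equation}
whenever the right hand side is defined.

\begin{definition}
A subspace $V$ is \emph{strong} in $X$ (written $V\leq X$) if $d(U/V)\geq0$ for every finite extension $U\subseteq X$ of $V$. A finite extension $U$ of a strong subspace $V$ is \emph{tight} if $d(U/V)=0$. A \emph{step} over $V$ is a tight extension which is minimal among those different from $V$.
\end{definition}

The following properties are the usual ones for a predimension (compare \cite{Hru}).

\begin{lemma}\label{l strong}
Let $X$ be a space with relations.
\begin{enumerate}[$a)$]
\item If $V\leq W$ and $W\leq X$, then $V\leq X$. The union of a chain of strong subspaces is strong.
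\item If $V\leq X$, every finite extension of $V$ is contained in a finite extension which is strong in $X$. Tight extensions of $V$ are strong in $X$.
\item Let $V\subseteq W$ be strong in $X$ and let $U$ be tight over $V$. Then $U+W$ is tight over $W$. If $U$ is a step not contained in $W$, then $U\cap W=V$, $R(U+W)=R(U)+R(W)$, and $U+W$ is a step over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
$a)$ For a finite extension $U$ of $V$ we have $d(U/V)=d(U/(U\cap W))+d((U\cap W)/V)$, and both terms are non-negative by \eqref{eq submodular}. Next let $V$ be the union of a chain $(V_\alpha)$, and let $U=V\oplus D$ be a finite extension. Finitely many elements of $R(U)$ which are independent modulo $R(V)$ lie in some $R(V_\alpha\oplus D)$, and they are independent modulo $R(V_\alpha)$. So there are at most $\dim D$ of them.\smallskip

$b)$ Among the finite extensions $U$ of $V$ containing the given one, choose one which minimises $d(U/V)$. It is strong by additivity. The same applies when $d(U/V)=0$.\smallskip

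$c)$ We have
$$0\leq d((U+W)/W)\leq d(U/(U\cap W))=-d((U\cap W)/V)\leq0 .$$
So $U+W$ is tight over $W$, and $U\cap W$ is tight over $V$. If $U$ is a step not contained in $W$, this forces $U\cap W=V$. The embedding of $R(U)/R(V)$ into $R(U+W)/R(W)$ is then onto, by comparing dimensions. For $W\subseteq W'\subseteq U+W$ it follows that $R(W')=R(W)+R(U\cap W')$. Hence $d(W'/W)=d((U\cap W')/V)$, and $U+W$ is a step.
\end{proof}

Let $U=V\oplus\spn\{u_1,\ldots,u_n\}$ be tight over $V$, with $n\geq1$. We say that $U$ is \emph{linear} if $R(U)\subseteq V\vee U$. A basis of $R(U)$ modulo $R(V)$ then has the form
\begin{equation}\label{eq linear}
t_i=t_i^0+\sum_{j=1}^np_{ij}\vee u_j\qquad(t^0_i\in S^2V,\ p_{ij}\in V,\ 1\leq i\leq n),
\end{equation}
and we call $P=(p_{ij})\in M_n(V)$ a \emph{matrix} of $U$. It is unique up to \emph{equivalence}, that is, up to multiplication on both sides by invertible scalar matrices.\smallskip

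A non-zero $n\times n$ matrix will be called \emph{irreducible} if no equivalent matrix has a zero block of size $k\times(n-k)$ with $0<k<n$. The rows of an irreducible matrix are linearly independent over $\KK$. Modulo $R(V)$, the relations of $V\oplus\spn\{u_{h+1},\ldots,u_n\}$ correspond to the linear combinations of rows of $P$ whose first $h$ entries vanish. Hence a linear tight extension is a step if, and only if, its matrix is irreducible.\smallskip

We write $X^{(n)}$ for the space of columns of length $n$ with entries in $X$.

\begin{lemma}\label{l rigidity}
Let $V$ be strong in a unital algebra $A$, and let $P\in M_n(V)$ be irreducible. Suppose that $y\in A^{(n)}\setminus V^{(n)}$ and that the entries of $Py$ lie in $V^2$. Then $y_1,\ldots,y_n$ are linearly independent modulo $V$, and $U=V+\spn\{y_1,\ldots,y_n\}$ is a linear step with matrix $P$.
\end{lemma}

\begin{proof}
Let $h=\dim U/V\geq1$. After a scalar change of coordinates and a translation by an element of $V^{(n)}$, we may assume that $y_j=0$ for $j>h$. Choose $t_i^0\in S^2V$ such that $t_i=t_i^0+\sum_{j\leq h}p_{ij}\vee y_j$ lies in $R(U)$. Since $\dim R(U)/R(V)\leq h$, the scalar rows $\lambda$ with $\sum_i\lambda_it_i\in R(V)$ form a space of dimension at least $n-h$. These are precisely the rows for which the first $h$ entries of $\lambda P$ vanish. Irreducibility gives $h=n$, and then it shows that the $t_i$ are independent modulo $R(V)$. So they form a basis of $R(U)$ modulo $R(V)$.
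\end{proof}

\subsection{Cellular algebras}

We now describe the normed algebras in which our equations will be solved.

\begin{definition}
A \emph{cellular algebra} is a unital algebra $Y=\KK\one\oplus N$, where $N=\bigoplus_{\gamma\in\Gamma}N_\gamma$ is an algebraic direct sum of separable Banach spaces, called \emph{blocks}. It carries the norm $\|\lambda\one+\sum_\gamma x_\gamma\|=|\lambda|+\sum_\gamma\|x_\gamma\|$, and it is required to satisfy:
\begin{enumerate}[$a)$]
\item for each pair $\gamma,\gamma'$, the product $N_\gamma\times N_{\gamma'}\to Y$ has norm strictly less than $1$;
\item every finite subset of $\Gamma$ is contained in a finite set $F$ for which $Y_F=\KK\one\oplus\bigoplus_{\gamma\in F}N_\gamma$ is a subalgebra. Such a $Y_F$ is called a \emph{cell}.
\end{enumerate}
An \emph{enlargement} of $Y$ is a cellular algebra which contains $Y$ as a subalgebra and is obtained from it by adding blocks.
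\end{definition}

A cellular algebra is a normed algebra, and the union of a chain of enlargements is cellular.\smallskip

By a \emph{$Y$-module} we shall mean a separable Banach space $E$ with a bilinear action $Y\times E\to E$ such that $\one\xi=\xi$ and, for some constant $c<1$,
$$\|x\xi\|\leq c\,\|x\|\|\xi\|\qquad(x\in N,\ \xi\in E).$$
No other axiom is imposed. For example, $\KK$ is a $Y$-module on which $N$ acts as zero. Every cell $Y_F$ is also a $Y$-module, with the blocks in $F$ acting by multiplication and the other blocks acting as zero. To see this, let $c\in(0,1)$ be such that $c^2$ bounds the products of the blocks in $F$, and give $Y_F$ the equivalent norm $\lambda\one+y\mapsto c^{-1}|\lambda|+\|y\|$, where $y\in N$.\smallskip

A rectangular matrix $P$ over $Y$, with $n$ columns, will be called \emph{soft} if $Pe=0$ for some $Y$-module $E$ and some non-zero $e\in E^{(n)}$. Softness is invariant under equivalence. It persists in enlargements, since new blocks may be made to act as zero.

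\begin{lemma}\label{l soft}
Let $P$ be a matrix over a cellular algebra $Y$, with $n$ columns.
\begin{enumerate}[$a)$]
\item If $P$ has fewer than $n$ rows, or if $P$ annihilates a non-zero element of $Y^{(n)}$, then $P$ is soft.
\item If $P$ is square and not soft, then it acts bijectively on $Y^{(n)}$, and on $E^{(n)}$ for every $Y$-module $E$.
\item If $P=\left(\begin{smallmatrix}P_{11}&P_{12}\\0&P_{22}\end{smallmatrix}\right)$, where $P_{11}$ is square and $P_{22}$ is soft, then $P$ is soft.
\end{enumerate}
\end{lemma}

\begin{proof}
$a)$ Use the module $\KK$ in the first case, and a cell in the second.\smallskip

$b)$ Write $P=\Lambda+P'$, with $\Lambda$ scalar and $P'\in M_n(N)$. Considering the module $\KK$, we see that $\Lambda$ is invertible. We claim that $\Lambda+tP'$ is bounded below on $E^{(n)}$ for every $t\in[0,1]$.

Suppose it is not. Let the finitely many blocks which support $P$ act on $\widetilde E=\ell_\infty(E)/c_0(E)$ by $t$ times the coordinatewise action, and let the other blocks act as zero. Then $P$ annihilates a non-zero element of $\widetilde E^{(n)}$. The closed invariant subspace generated by its entries is separable, so it is a $Y$-module and $P$ is soft. This proves the claim.

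Along a norm-continuous path of operators which are bounded below, surjectivity is preserved. Hence $P$ is bijective on $E^{(n)}$. Applying this to all sufficiently large cells gives the statement for $Y^{(n)}$.\smallskip

$c)$ If $P_{11}$ is soft there is nothing to prove. Otherwise take $e''\neq0$ with $P_{22}e''=0$, and use $b)$ to solve $P_{11}e'=-P_{12}e''$.
\end{proof}

Let $V$ be a space with relations. A \emph{strong embedding} of $V$ into a cellular algebra $Y$ is an injective linear mapping $\varphi:V\to Y$ such that
$$\varphi(\one)=\one,\qquad (S^2\varphi)(R(V))=R(\varphi(V)),\qquad \varphi(V)\leq Y.$$
The restriction of a strong embedding to a strong subspace is a strong embedding, by Lemma \ref{l strong} $a)$. The proof of that statement also shows that the union of a chain of strong embeddings, into a chain of enlargements, is a strong embedding. A strong embedding of a unital algebra is a homomorphism.\smallskip

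The following extension result is the analytic part of the construction.

\begin{proposition}\label{p extension}
Let $X$ be a space with relations which is a finite extension of a subspace $V\leq X$, and let $\varphi:V\to Y$ be a strong embedding. Suppose that $\varphi(P)$ is soft whenever $P$ is a matrix of a linear step over $V$ in $X$. Then $\varphi$ extends to a strong embedding of $X$ into an enlargement of $Y$.
\end{proposition}

\begin{proof}
Write $X=V\oplus\spn\{u_1,\ldots,u_n\}$. Choose a basis of $R(X)$ modulo $R(V)$,
$$t_i=t_i^0+\sum_{j=1}^np_{ij}\vee u_j+Q_i(u)\qquad(1\leq i\leq k),$$
where $t_i^0\in S^2V$, $p_{ij}\in V$, and $Q_i(u)$ is a linear combination of the tensors $u_j\vee u_{j'}$. We can arrange that $Q_1=\cdots=Q_l=0$ and that $Q_{l+1},\ldots,Q_k$ are linearly independent. The matrix $P=(\varphi(p_{ij}))_{i\leq l,\,j\leq n}$ then has linearly independent rows.\smallskip

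We shall say that a linear mapping on a tensor product of normed spaces is bounded when the corresponding bilinear mapping is. Bounded functionals separate the points of the algebraic tensor product. So a bounded mapping of finite rank can be prescribed arbitrarily on finitely many independent tensors. We shall combine this with the following observation.
\begin{enumerate}
\item[$(\dagger)$] Suppose that a matrix over $Y$ with linearly independent rows annihilates a column $e$ whose entries are linearly independent in a $Y$-module $E$. If $x_{ij}$ are the components in $N$ of the entries of the matrix, then the tensors $\sum_jx_{ij}\otimes e_j\in N\otimes E$ are linearly independent.
\end{enumerate}
Indeed, a dependence between them yields a combination of the rows whose entries are all scalar. This combination annihilates $e$, so it is zero.\medskip

\emph{Step 1. There are a $Y$-module $E$ and a column $e\in E^{(n)}$ with linearly independent entries such that $Pe=0$.}\smallskip

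Among all the solutions of $Pe=0$ in $Y$-modules, choose one whose entries span a space of the largest dimension $h$. Suppose that $h<n$. Changing the basis $(u_j)$, we may assume that $e_j=0$ for $j>h$. Changing $t_1,\ldots,t_l$, we may assume that
$$P=\begin{pmatrix}P_{11}&P_{12}\\0&P_{22}\end{pmatrix},$$
where $P_{11}$ has $h$ columns and linearly independent rows.

The rows of $P_{22}$ come from relations of $U=V\oplus\spn\{u_{h+1},\ldots,u_n\}$, so there are at most $n-h$ of them. If there are fewer, $P_{22}$ is soft by Lemma \ref{l soft} $a)$. If there are exactly $n-h$, then $U$ is a linear tight extension of $V$. It contains a step, which is again linear. Hence $P_{22}$ is equivalent to a block upper triangular matrix whose last diagonal block is the image under $\varphi$ of a matrix of that step. By the hypothesis and Lemma \ref{l soft} $c)$, $P_{22}$ is soft in this case too.

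Take a non-zero column $e''$ over a $Y$-module $E''$ with $P_{22}e''=0$. By $(\dagger)$, applied to $P_{11}$, there is a bounded mapping $\theta:N\otimes E\to E''$ which sends the $i$-th tensor in $(\dagger)$ to $-(P_{12}e'')_i$. For small $\varepsilon>0$, the formula
$$x(\xi,\xi'')=\big(x\xi,\ x\xi''+\varepsilon\,\theta(x\otimes\xi)\big)\qquad(x\in N)$$
makes $E\oplus_1E''$ a $Y$-module. The column formed by $(e_1,0),\ldots,(e_h,0)$ and the elements $(0,\varepsilon e''_j)$ is annihilated by $P$. This contradicts the maximality of $h$.\medskip

\emph{Step 2. Construction of the enlargement.}\smallskip

Fix $E$ and $e$ as in Step 1. For $1\leq i\leq k$, let $x_{ij}$ be the component of $\varphi(p_{ij})$ in $N$, and put
$$b_i=m\big((S^2\varphi)t_i^0\big)\in Y,\qquad \xi_i=\sum_j\varphi(p_{ij})e_j\in E,\qquad w_i=\sum_jx_{ij}\vee e_j\in N\vee E .$$
Thus $\xi_i=0$ for $i\leq l$. Let $Y_F$ be a cell containing all the $b_i$ and $\varphi(p_{ij})$. By $(\dagger)$ there is a bounded mapping $\tau_1:N\vee E\to Y_F$ with $\tau_1(w_i)=-b_i$ for $i\leq l$. The tensors $Q_i(e)\in S^2E$, $i>l$, are independent. Let $\theta_i$ be bounded functionals biorthogonal to them. For $K>0$, define $\tau:(N\vee E)\oplus S^2E\to Y_F\oplus E$ by
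$$\tau=K^{-1}\tau_1\ \hbox{ on }N\vee E,\qquad \tau=-K^{-2}\sum_{i>l}\theta_i(\cdot)\big(b_i+K\xi_i+\tau_1(w_i)\big)\ \hbox{ on }S^2E .$$
If $s_i=Kw_i+K^2Q_i(e)$, then
\begin{equation}\label{eq solved}
b_i+K\xi_i+\tau(s_i)=0\qquad(1\leq i\leq k).
\end{equation}
Since $\|\tau\|=O(1/K)$, we can fix $K$ so large that $c+\|\tau\|<1$, where $c$ is the constant of the module $E$.\smallskip

The blocks of $Y'$ will be those of $Y$, the space $E$, and a copy $Z_J$ of $\ell_1$ for each finite set $J\subseteq\Gamma\setminus F$. Write $Z=\bigoplus_JZ_J$, so that $Y'=Y\oplus E\oplus Z$. Then
\begin{equation}\label{eq decomposition}
S^2Y'=S^2Y\ \oplus\ \big(\one\vee(E\oplus Z)\big)\ \oplus\ \Sigma,
\end{equation}
where $\Sigma$ is the direct sum of the symmetric products of the pairs of blocks which do not both belong to $Y$.

We label $N_\gamma$ by the set $\{\gamma\}\setminus F$, we label $E$ by $\emptyset$, and we label $Z_J$ by $J$. Let $\Sigma_J$ be the part of $\Sigma$ coming from pairs whose labels have union $J$. Only finitely many pairs contribute to $\Sigma_J$, and $\Theta=\spn\{s_1,\ldots,s_k\}$ is contained in $\Sigma_\emptyset$.

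Since the blocks are separable, the points of each $\Sigma_J$ are separated by a sequence of bounded functionals. For $J=\emptyset$, we compose these functionals with $I-\Pi$, where $\Pi$ is a projection onto $\Theta$ defined by bounded functionals. Multiplying the functionals by small positive constants, we obtain a linear mapping $q:\Sigma\to Z$ with
$$q(\Sigma_J)\subseteq Z_J,\qquad\ker q=\Theta,\qquad c+\|\tau\|+\|q\|<1 .$$

We define the product of $Y'$ on $\Sigma$ to be $\omega+q$. Here $\omega$ is the module action plus $\tau$ on $N\vee E$, it is $\tau$ on $S^2E$, and it is zero on the pairs involving some $Z_J$. All products of blocks have norm less than $1$. If $Y_G$ is a cell of $Y$ with $G\supseteq F$, the blocks whose label is contained in $G\setminus F$ determine a cell of $Y'$. So $Y'$ is an enlargement of $Y$.

Extend $\varphi$ to an injective linear mapping on $X$ by $\varphi(u_j)=Ke_j$, and let $t_i'=(S^2\varphi)t_i$. The component of $t_i'$ in $\Sigma$ is $s_i$, and $m(t_i')=0$ by \eqref{eq solved}.\medskip

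\emph{Step 3. The extension is a strong embedding.}\smallskip

Let $W=Y\oplus\spn\{e_1,\ldots,e_n\}$, let $U\subseteq Y'$ be a finite extension of $W$, and let $\pi:Y'\to Z$ be the projection. By \eqref{eq decomposition}, each $t\in R(U)$ can be written as $t=t^0+\one\vee u+s$, with $t^0\in S^2Y$, $u\in U\cap(E\oplus Z)$ and $s\in\Sigma$. The component of $m(t)$ in $Z$ is $\pi(u)+q(s)$, and it vanishes.

Suppose that $\pi(u)=0$. Then $s\in\Theta$, and after subtracting a combination of the $t_i'$ we may assume that $s=0$. In that case $u=-m(t^0)\in Y$, so $u=0$ and $t\in R(Y)$. This shows that the linear mapping $R(U)\to\pi(U)$, $t\mapsto\pi(u)$, has kernel $R(Y)\oplus\spn\{t_1',\ldots,t_k'\}$. As $\dim\pi(U)\leq\dim U/W$, we conclude that
$$R(W)=R(Y)\oplus\spn\{t_1',\ldots,t_k'\}\qquad\hbox{and}\qquad W\leq Y'.$$

Now let $U\subseteq W$ be a finite extension of $\varphi(X)$. Then
$$U=(U\cap Y)\oplus\spn\{e_1,\ldots,e_n\},\qquad R(U)=R(U\cap Y)\oplus\spn\{t_1',\ldots,t_k'\}.$$
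For $U=\varphi(X)$ this gives $R(\varphi(X))=(S^2\varphi)(R(X))$. In general it gives $d(U/\varphi(X))=d((U\cap Y)/\varphi(V))\geq0$. Thus $\varphi(X)\leq W\leq Y'$.
\end{proof}

When a matrix is not soft, the corresponding system can be solved in $Y$ itself. The only danger is that the solution is not new.

\begin{lemma}\label{l one step}
Let $V$ be strong in a unital algebra $A$, let $U=V\oplus\spn\{u_1,\ldots,u_n\}$ be a step over $V$, and let $\varphi:V\to Y$ be a strong embedding. At least one of the following holds:
\begin{enumerate}[$a)$]
\item $\varphi$ extends to a strong embedding of $U$ into an enlargement of $Y$;
\item $U$ is linear and, with $P$ as in \eqref{eq linear}, $P(u-z)=0$ for some $z\in V^{(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{p extension} we may assume that $U$ is linear and that $\varphi(P)$ is not soft. By Lemma \ref{l soft} $b)$, there is $y\in Y^{(n)}$ such that
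\begin{equation}\label{eq forced}
(S^2\varphi)t_i^0+\sum_j\varphi(p_{ij})\vee y_j\in R(Y)\qquad(1\leq i\leq n).
\end{equation}
If $y=\varphi(z)$ with $z\in V^{(n)}$, then $t_i^0+\sum_jp_{ij}\vee z_j\in R(V)$ for all $i$. Hence $Pz=Pu$, and $b)$ holds.

Otherwise we apply Lemma \ref{l rigidity} in $Y$. The $y_j$ are independent modulo $\varphi(V)$, and together with $\varphi(V)$ they span a step. This step is strong in $Y$, and \eqref{eq forced} is a basis of its relations modulo $R(\varphi(V))$. So $\varphi(u_j)=y_j$ defines the extension required in $a)$.
\end{proof}

\subsection{Algebras with an injective product}

From now on $H$ is an algebra, $A=\KK\one\oplus H$ is its unitisation, and $H^2=m(S^2H)$. We assume:
\begin{enumerate}[$(H1)$]
\item the product $m:S^2H\to H$ is injective;
\item for every $n$ and every $P'\in M_n(H)$, the matrix $I+P'$ is injective on $A^{(n)}$.
\end{enumerate}

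Our main example is a commutative version of an algebra introduced by K. Urbanik and F.B. Wright in \cite{UrWr}.

\begin{example}\label{e Hilbert}{\rm
Let $\mathcal M$ be the set of non-empty commutative non-associative words in the letters $x_1,x_2,\ldots$. Every word which is not a letter is the product of a unique unordered pair of words. On the Hilbert space $\mathcal H=\ell_2(\mathcal M)$, with its usual basis $(\delta_\mu)$, we define
$$\delta_\mu\delta_\mu=\delta_{\mu\mu},\qquad\delta_\mu\delta_\nu=2^{-1/2}\,\delta_{\mu\nu}\quad(\mu\neq\nu).$$
This identifies the symmetric Hilbert space tensor square of $\mathcal H$ with the closed span of the words which are not letters. Hence $(H1)$ holds, and
$$\|xy\|^2=\tfrac12\big(\|x\|^2\|y\|^2+|(x|y)|^2\big)\qquad(x,y\in\mathcal H).$$
In particular $\mathcal H$ is a complete normed algebra. Multiplication by an element of $\mathcal H$ increases the least length of the words in the support, the unit having length zero. This gives $(H2)$. Finally, the closed span of the letters meets $\mathcal H^2$ in $0$. So both $\mathcal H$ and $\mathcal H/\mathcal H^2$ have algebraic dimension $\mathfrak c=2^{\aleph_0}$.}
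\end{example}

The relations of $A$ are exactly the tensors $s-\one\vee m(s)$ with $s\in S^2H$. By $(H1)$, the formula $\eta(s-\one\vee m(s))=m(s)$ defines a linear bijection $\eta:R(A)\to H^2$. For a subspace $V$ of $A$ we set
$$R^+(V)=\eta^{-1}(V\cap H^2)\supseteq R(V),\qquad f(V)=\dim R^+(V)/R(V).$$
Thus $f(V)$ measures how many elements of $V$ are sums of products whose factors do not all belong to $V$. Let $U$ be a finite extension of $V$, and suppose that $f(V)<\infty$. Computing $\dim R^+(U)/R(V)$ first through $R^+(V)$ and then through $R(U)$, we find
\begin{equation}\label{eq frontier}
f(U)+\dim\big((U+H^2)/(V+H^2)\big)=f(V)+d(U/V).
\end{equation}
In particular $f(U)<\infty$, and every subspace $V$ with $f(V)=0$ is strong in $A$.\smallskip

Let $V\leq A$. A step $U$ over $V$ will be called \emph{singular} if $Pk=0$ for some irreducible $P\in M_n(V)$ and some $k\in U^{(n)}\setminus V^{(n)}$. By Lemma \ref{l rigidity}, $U$ is then the linear step $V\oplus\spn\{k_1,\ldots,k_n\}$, and $P$ is a matrix of $U$. By Lemma \ref{l one step}, only singular steps can obstruct the extension of a strong embedding. The next lemma will show that there are few of them.

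\begin{lemma}\label{l singular}
If $U$ is a singular step over $V$, then $R(U)\cap R^+(V)\not\subseteq R(V)$.
\end{lemma}

\begin{proof}
Let $P$ and $k$ be as above, and let $\Lambda$ be the scalar part of $P$. By $(H2)$, $\Lambda$ is not invertible. Hence some non-trivial combination $(p_1,\ldots,p_n)$ of the rows of $P$ has all its entries in $V\cap H$. It is non-zero, because $P$ is irreducible. So $t=\sum_jp_j\vee k_j$ lies in $R(U)\setminus R(V)$. If $\alpha_j$ is the scalar part of $k_j$, then $\eta(t)=-\sum_j\alpha_jp_j\in V$.
\end{proof}

\begin{definition}
A strong embedding $\varphi:V\to Y$ of a subspace $V\leq A$ is \emph{good} if $\varphi(P)$ is soft whenever $P$ is a matrix of a linear step over $V$ in $A$.
\end{definition}

By Lemma \ref{l rigidity}, the matrices in question are the irreducible $P\in M_n(V)$ such that $Pu$ has its entries in $V^2$ for some $u\in A^{(n)}\setminus V^{(n)}$. It follows that the union of a chain of good embeddings is good. In the sequel, an extension of a strong embedding into $Y$ is always allowed to take values in an enlargement of $Y$.\smallskip

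Proposition \ref{p extension} extends a good embedding to any finite extension of its domain, but the result need not be good. We recover goodness by looking finitely far ahead.

\begin{proposition}\label{p lookahead}
Let $V\leq A$ with $f(V)<\infty$. There are a subspace $C\leq A$ containing $V$, and a finite extension $V^+$ of $V$, with the following properties:
\begin{enumerate}[$a)$]
\item $f(C)\leq f(V)$ and $\dim\big((C+H^2)/(V+H^2)\big)\leq f(V)$;
\item for every strong embedding $\psi$ of $V^+$, the restriction $\psi|_V$ extends to a good embedding of $C$;
\item $V^+=V$ if $f(V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C_0=V$. Let $C_{\alpha+1}$ be a non-singular step over $C_\alpha$, as long as one exists, and take unions at limit ordinals. All these subspaces are strong in $A$. The process ends at a subspace $C$ over which every step is singular. We note that
\begin{equation}\label{eq pure}
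P\in M_n(C_\alpha)\hbox{ irreducible},\quad k\in C^{(n)},\quad Pk=0\qquad\Longrightarrow\qquad k\in C_\alpha^{(n)}.
\end{equation}
Otherwise the first member of the chain which contains the entries of $k$ would be a singular step over its predecessor.\smallskip

Every finite subset of $C_\alpha$ lies in a tight extension of $V$ contained in $C_\alpha$. We check this by induction, the limit case being clear. Write $C_{\alpha+1}=C_\alpha\oplus D$. For every sufficiently large tight extension $V'\subseteq C_\alpha$ of $V$, the space $S^2(V'\oplus D)$ contains a basis of $R(C_{\alpha+1})$ modulo $R(C_\alpha)$. Then $d((V'\oplus D)/V)\leq0$, so $V'\oplus D$ is tight over $V$.

Thus $C$ is a directed union of tight extensions $U$ of $V$. By \eqref{eq frontier}, each such $U$ satisfies the two inequalities in $a)$. Both inequalities pass to the union, which proves $a)$.\smallskip

We now examine the steps over $C$. Put $W_0=C$. As long as possible, choose a step $U_i$ over $C$ which is not contained in $W_{i-1}$, and put $W_i=W_{i-1}+U_i$. By Lemma \ref{l strong} $c)$, $W_i$ is a step over $W_{i-1}$ and $U_i\cap W_{i-1}=C$. By Lemma \ref{l singular}, $R^+(C)$ contains an element of $R(U_i)\setminus R(C)$, and this element lies in $R(W_i)\setminus R(W_{i-1})$. These elements are independent modulo $R(C)$. Hence the process stops after $s\leq f(C)$ choices.

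Let $U$ be any step over $C$, and let $i$ be least with $U\subseteq W_i$. Then $U+W_{i-1}=W_i$. By Lemma \ref{l strong} $c)$, the matrices of $U$ and those of $U_i$ are all matrices of $W_i$ over $W_{i-1}$. They are therefore equivalent.\smallskip

For each $i\leq s$ choose a matrix $P_i$ of $U_i$ and a non-zero column $k^i$ over $A$ with $P_ik^i=0$. Let $V'\subseteq C$ be a tight extension of $V$ containing the entries of all the $P_i$, with $V'=V$ if $s=0$. Let $V^+$ be the span of $V'$ and the entries of all the $k^i$. Clearly $c)$ holds.\smallskip

Let $\psi$ be a strong embedding of $V^+$. Then $\psi(P_i)\psi(k^i)=0$, so $\psi(P_i)$ is soft by Lemma \ref{l soft} $a)$. Consequently, any strong embedding of $C$ which extends $\psi|_{V'}$ is good.

We construct one by recursion along the subspaces $V'+C_\alpha$, which are strong by Lemma \ref{l strong}. Only the successor stages need attention. Write $C_{\alpha+1}=C_\alpha\oplus\spn\{u_1,\ldots,u_n\}$, and suppose that it is not contained in $V'+C_\alpha$. By Lemma \ref{l strong} $c)$, $V'+C_{\alpha+1}$ is a step over $V'+C_\alpha$, given by the same elements $u_j$ and the same relations. Suppose that alternative $b)$ of Lemma \ref{l one step} holds for it. Then $P(u-z)=0$, where $P\in M_n(C_\alpha)$ is irreducible and $z$ has entries in $V'+C_\alpha$. By \eqref{eq pure}, $u-z$ has entries in $C_\alpha$. So the $u_j$ lie in $V'+C_\alpha$, a contradiction. Hence alternative $a)$ holds, and the recursion continues up to $V'+C=C$.
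\end{proof}

\begin{lemma}\label{l add element}
Let $\varphi$ be a good embedding of a subspace $W$ with $f(W)=0$, and let $a\in A$. Then $\varphi$ extends to a good embedding of a subspace $W'$ such that $a\in W'$, $f(W')=0$, and $(W'+H^2)/(W+H^2)$ has countable dimension.
\end{lemma}

\begin{proof}
We construct an increasing sequence of good embeddings $\varphi_n$ of subspaces $W_n$ with $f(W_n)<\infty$, starting from $\varphi_0=\varphi$. Since $f(W_n)<\infty$, Lemma \ref{l strong} $b)$ gives a finite extension $V\leq A$ of $W_n$ with $a\in V$ and $R^+(W_n)\subseteq S^2V$. By \eqref{eq frontier}, $f(V)<\infty$. Let $C$ and $V^+$ be given by Proposition \ref{p lookahead}. By Proposition \ref{p extension}, $\varphi_n$ extends to a strong embedding $\psi$ of $V^+$. Then $\psi|_V$ extends to a good embedding $\varphi_{n+1}$ of $W_{n+1}=C$.

Let $W'=\bigcup_nW_n$. We have $R^+(W')=\bigcup_nR^+(W_n)\subseteq R(W')$, so $f(W')=0$. Moreover, each quotient $(W_{n+1}+H^2)/(W_n+H^2)$ is finite-dimensional.
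\end{proof}

The last lemma will make the embedding survive the passage to a simple quotient.

\begin{lemma}\label{l unit}
Let $\varphi$ be a good embedding of a subspace $W$ with $f(W)=0$. Let $a\in W\setminus\KK\one$ and $g\in A\setminus(W+H^2)$. Then $\varphi$ extends to a good embedding of a subspace $W'\ni g$ such that $f(W')=0$, $W'+H^2=W+\KK g+H^2$, and
$$\|(\varphi(a)\varphi(g))^2-\one\|<1.$$
\end{lemma}

\begin{proof}
Consider the space with relations $X=W\oplus\spn\{x,y,z\}$, where $x,y,z$ are new independent vectors and
$$R(X)=R(W)\oplus\spn\{x\vee x-\one\vee\one,\ a\vee y-\one\vee x\}.$$
Let $D$ be a subspace of $\spn\{x,y,z\}$. The dimension of $R(W\oplus D)/R(W)$ is $2$ if $x,y\in D$, it is $1$ if $x\in D$ and $y\notin D$, and it is $0$ otherwise. So $W\leq X$, and the only step over $W$ in $X$ is $W\oplus\KK x$, which is not linear. By Proposition \ref{p extension}, $\varphi$ extends to a strong embedding $\psi$ of $X$. It satisfies $(\psi(a)\psi(y))^2=\one$.

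The same count shows that, for $\varepsilon>0$, the subspace $W\oplus\KK(y+\varepsilon z)$ is strong in $X$ and has no relations other than those of $W$. On the other hand, by \eqref{eq frontier}, the subspace $V=W\oplus\KK g$ of $A$ satisfies $f(V)=0$ and $R(V)=R(W)$. Therefore $\varphi(g)=\psi(y+\varepsilon z)$ defines a strong embedding of $V$, which satisfies the required inequality when $\varepsilon$ is small. Proposition \ref{p lookahead} completes the proof.
\end{proof}

\begin{theorem}\label{t norm}
Let $H$ be a commutative algebra satisfying $(H1)$ and $(H2)$, with $\dim H=\dim H/H^2=\mathfrak c$. Let $(g_n)$ be a sequence in $H$ which is linearly independent modulo $H^2$. Then there are a commutative, unital, simple, complete normed algebra $B$ and an injective unital homomorphism $T:\KK\one\oplus H\to B$ with dense range such that $T(g_n)\to\one$.
\end{theorem}

\begin{proof}
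Let $V=\KK\one\oplus\spn\{g_n:n\geq1\}$. Since $V\cap H^2=0$, we have $f(V)=0$ and $R(V)=0$. The unitisation of the algebra $\mathcal H$ in Example \ref{e Hilbert} is a cellular algebra with a single block, namely $\mathcal H$ with its norm doubled. For the same reason as for $V$, its subspace $\KK\one\oplus\spn\{\delta_{x_n}:n\geq1\}$ is strong and has no relations. Hence
$$\varphi(\one)=\one,\qquad\varphi(g_n)=\one+\tfrac1n\,\delta_{x_n}$$
defines a strong embedding of $V$. By Proposition \ref{p lookahead} it extends to a good embedding of a subspace $W_0$ with $f(W_0)=0$ and $W_0+H^2=V+H^2$.\smallskip

Enumerate $A\setminus\KK\one$ as $(a_\alpha)_{\alpha<\mathfrak c}$. We construct a chain of good embeddings of subspaces $W_\alpha$, $\alpha<\mathfrak c$, such that
$$f(W_\alpha)=0,\qquad\dim\big((W_\alpha+H^2)/H^2\big)\leq\max\{\aleph_0,|\alpha|\}<\mathfrak c .$$
At limit ordinals we take unions. To pass from $\alpha$ to $\alpha+1$, we first add $a_\alpha$ to the domain by Lemma \ref{l add element}. The new domain and $H^2$ do not span $A$, because $\dim H/H^2=\mathfrak c$. So we can then apply Lemma \ref{l unit} to $a_\alpha$.\smallskip

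The union of the chain is a unital homomorphism $\varphi$ from $A$ into a cellular algebra $Y$, with $\varphi(g_n)\to\one$. For every non-zero $a\in A$, the ideal of $\varphi(A)$ generated by $\varphi(a)$ contains an element at distance less than $1$ from $\one$.

Let $B_1$ be the completion of $\varphi(A)$, and let $M$ be a maximal proper ideal of $B_1$. By \eqref{eq distance}, $M$ is closed and contains no $\varphi(a)$ with $a\neq0$. We take $B=B_1/M$, and we let $T$ be the composition of $\varphi$ with the quotient map.
\end{proof}

We can now answer the problem stated in the introduction.

\begin{theorem}\label{t negative}
Over $\RR$ and over $\CC$, there is a discontinuous injective homomorphism with dense range from the complete normed commutative algebra $\mathcal H$ of Example \ref{e Hilbert} into a commutative, unital, simple, complete normed algebra.
\end{theorem}

\begin{proof}
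Apply Theorem \ref{t norm} to $\mathcal H$ and $g_n=\frac1n\delta_{x_n}$. The closure of $T(\mathcal H)$ contains $\one$, so it is the whole of $B$. Since $g_n\to0$ and $T(g_n)\to\one\neq0$, the restriction of $T$ to $\mathcal H$ is discontinuous.
\end{proof}

Regarding $T$ as a mapping from $\KK\one\oplus\mathcal H$ onto its image, we obtain an example in the setting of \cite{ChuVe}.

\begin{corollary}\label{c bijective}
There is a discontinuous bijective homomorphism from a unital complete normed algebra onto a unital normed algebra whose completion is simple. $\hfill\Box$
\end{corollary}

\begin{remark}{\rm
By Albert's theorem, a commutative algebra is power-associative precisely when it satisfies $x^2x^2=(x^2x)x$. Theorems \ref{t positive} and \ref{t negative} thus show that, for commutative algebras, Rickart's theorem holds in the presence of this one identity and fails without it. We do not know whether the range algebra in Theorem \ref{t negative} can be taken separable.}
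\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} A.A. Albert, On the power-associativity of rings, \emph{Summa Brasil. Math.} \textbf{2} (1948), 21--32.

\bibitem{All} G.R. Allan, Embedding the algebra of formal power series in a Banach algebra, \emph{Proc. London Math. Soc.} (3) \textbf{25} (1972), 329--340.

\bibitem{Aup} B. Aupetit, The uniqueness of the complete norm topology in Banach algebras and Banach Jordan algebras, \emph{J. Funct. Anal.} \textbf{47} (1982), 1--6.

\bibitem{CaRo} M. Cabrera Garc\'{\i}a and A. Rodr\'{\i}guez-Palacios, \emph{Non-associative normed algebras, Vol. 1}, Cambridge University Press, Cambridge, 2014.

\bibitem{CeRo} A. Cedilnik and A. Rodr\'{\i}guez-Palacios, Continuity of homomorphisms into complete normed algebraic algebras, \emph{J. Algebra} \textbf{264} (2003), 6--14.

\bibitem{ChuVe} C.-H. Chu and M.V. Velasco, Automatic continuity of homomorphisms in non-associative Banach algebras, \emph{Canad. J. Math.} \textbf{65} (2013), 989--1004.

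\bibitem{CiYo} P. Civin and B. Yood, Lie and Jordan structures in Banach algebras, \emph{Pacific J. Math.} \textbf{15} (1965), 775--797.

\bibitem{GaPe} J.J. Garc\'es and A.M. Peralta, Generalised triple homomorphisms and derivations, \emph{Canad. J. Math.} \textbf{65} (2013), 783--807.

\bibitem{Hru} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} \textbf{62} (1993), 147--166.

\bibitem{Jab} A. Jabbari, Tracial and hereditary obstructions to discontinuous dense-range Jordan homomorphisms into C$^*$-algebras, preprint (2026), arXiv:2612.33467.

\bibitem{John67} B.E. Johnson, The uniqueness of the (complete) norm topology, \emph{Bull. Amer. Math. Soc.} \textbf{73} (1967), 537--539.

\bibitem{MaVe13} J.C. Marcos and M.V. Velasco, Continuity of homomorphisms into power-associative complete normed algebras, \emph{Forum Math.} \textbf{25} (2013), doi:10.1515/form.2011.169.

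\bibitem{MaVe14} J.C. Marcos and M.V. Velasco, The multiplicative spectrum and the uniqueness of the complete norm topology, \emph{Filomat} \textbf{28} (2014), 473--485.

\bibitem{Rick50} C.E. Rickart, The uniqueness of norm problem in Banach algebras, \emph{Ann. of Math.} (2) \textbf{51} (1950), 615--628.

\bibitem{Rick60} C.E. Rickart, \emph{General theory of Banach algebras}, Van Nostrand, Princeton, 1960.

\bibitem{Rod85} A. Rodr\'{\i}guez-Palacios, The uniqueness of the complete algebra norm topology in complete normed nonassociative algebras, \emph{J. Funct. Anal.} \textbf{60} (1985), 1--15.

\bibitem{RoVe} A. Rodr\'{\i}guez-Palacios and M.V. Velasco, A non-associative Rickart's dense-range-homomorphism theorem, \emph{Q. J. Math.} \textbf{54} (2003), 367--376.

\bibitem{UrWr} K. Urbanik and F.B. Wright, Absolute-valued algebras, \emph{Proc. Amer. Math. Soc.} \textbf{11} (1960), 861--866.

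\bibitem{Vil} A.R. Villena, Automatic continuity in associative and nonassociative context, \emph{Irish Math. Soc. Bull.} \textbf{46} (2001), 43--76.

\end{thebibliography}

\end{document}
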